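\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}
\newtheorem{oss}[teor]{Remark}
\newtheorem*{quest}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mmax}{\mathcal{M}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\supp}{\mathrm{supp}}

\title{Factoring families in almost Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F05; 13A15; 54G12}
\keywords{Almost Dedekind domains; factoring families; invertible ideals; unique factorization; scattered spaces}

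\begin{document}

\begin{abstract}
We prove that every almost Dedekind domain $D$ has a factoring family, solving a problem left open by Loper and Lucas. That is, for each maximal ideal $M$ one can choose a finitely generated ideal that agrees with $M$ locally at $M$, so that every nonzero finitely generated ideal is a product of integer powers of the chosen ideals. These factorizations can be made unique if and only if $D$ has at least as many invertible ideals as maximal ideals; this may happen even if no maximal ideal is finitely generated. We also show that a factoring family compatible with all overrings exists exactly when the maximal space of $D$ is scattered.
\end{abstract}

\maketitle

\section{Introduction}
In a Dedekind domain, each nonzero ideal factors uniquely into maximal ideals. An \emph{almost Dedekind domain}, i.e., a domain whose localizations at maximal ideals are discrete valuation rings, has the same local structure. Unless it is Noetherian, however, some of its maximal ideals are not invertible, and these cannot be factors of an invertible ideal. Loper and Lucas \cite{LL} proposed to replace each maximal ideal $M$ by a finitely generated ideal $J_M$ such that $J_MD_M=MD_M$. The family $\{J_M\}$ is a \emph{factoring family} if every nonzero finitely generated ideal is a finite product of powers of its members, negative exponents being allowed. It is a \emph{factoring set} if, in addition, its members are pairwise distinct. An account of this theory is given in \cite[Section 3.4]{FHL}.

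Loper and Lucas proved that a factoring set exists, and gives unique factorizations, when every maximal ideal has \emph{finite sharp degree}. In topological terms, this says that each maximal ideal is removed from the maximal space after finitely many rounds of deleting isolated points (see \cite{HOR,derived}). They also gave an example with a factoring family and no finitely generated maximal ideal. Their work leaves open whether every almost Dedekind domain has a factoring family, and which ones admit unique factorization. To our knowledge, neither question has been answered since.

Meanwhile, much has been learned about the group $\Inv(D)$ of invertible ideals. For SP-domains it is a group of continuous integer-valued functions \cite{HOR,SP}. In general, Spirito \cite{bound} used semicontinuity and the Baire category theorem to show that an almost Dedekind domain always has a proper invertible radical ideal. Iterating this along the transfinite construction of \cite{SP}, he deduced that $\Inv(D)$ is free. Freeness results for other Pr\"ufer domains are obtained in \cite{higher,onedim}. Freeness is necessary for unique factorization in the sense of Loper and Lucas, but it is not sufficient. It also does not provide a factoring family, whose members must be integral ideals, only one for each maximal ideal, each with value exactly $1$ at its own maximal ideal.

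In this paper, we answer both questions. Every almost Dedekind domain has a factoring family (Theorem \ref{teor:exist}). One with unique factorization exists if and only if a factoring set exists, and this happens if and only if there are at least as many invertible ideals as maximal ideals (Theorem \ref{teor:unique}).

In Section \ref{sect:layers} we apply the Baire category argument of \cite{bound} to partition the maximal space into compact layers on which all ideal functions are continuous. The new point is that the layers can be chosen with enough points to label their own clopen subsets. Existence follows in Section \ref{sect:exist}. In Section \ref{sect:unique} we combine the layers with N\"obeling's theorem and a Cantor--Bernstein argument to obtain uniqueness. In Section \ref{sect:over} we show that a factoring family compatible with all overrings exists exactly when the maximal space is scattered (Theorem \ref{teor:over}), and we apply our results to countable domains and to rings of algebraic integers.

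\section{Preliminaries}
\subsection{Domains}\label{sect:domains}
Throughout, $D$ is an almost Dedekind domain different from its quotient field $K$, and $\mmax$ is the set of its maximal ideals. We write $v_M$ for the valuation of $D_M$, with value group $\Z$. Since $D$ is a Pr\"ufer domain, $\Inv(D)$ consists of all the nonzero finitely generated fractional ideals.

If $T\neq K$ is an overring of $D$, we set $\mmax(T):=\{M\in\mmax\mid MT\neq T\}$. The maximal ideals of $T$ are the ideals $MT$ with $M\in\mmax(T)$, and $T_{MT}=D_M$ \cite[Theorem 26.1]{gilmer}. Thus $T$ is almost Dedekind, and the extension map $\Inv(D)\longrightarrow\Inv(T)$ is surjective. If $S\subseteq\mmax$ is finite and nonempty, then $T_S:=\bigcap_{M\in S}D_M$ is a semilocal principal ideal domain with $\mmax(T_S)=S$.

\begin{defin}
Let $\{J_M\}_{M\in\mmax}$ be a family of finitely generated ideals of $D$ such that $J_MD_M=MD_M$ for all $M$. We call it:
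\begin{itemize}
\item a \emph{factoring family} if it generates the group $\Inv(D)$;
\item a \emph{factoring set} if it is a factoring family and $J_M\neq J_N$ whenever $M\neq N$;
\item a \emph{factoring basis} if every $I\in\Inv(D)$ has a unique expression $I=\prod_MJ_M^{n_M}$ with $n_M\in\Z$ almost all zero.
\end{itemize}
\end{defin}

\subsection{The inverse topology}
For a nonzero finitely generated ideal $I\subseteq D$, let $\V(I):=\{M\in\mmax\mid I\subseteq M\}$. These sets are a basis of the \emph{inverse topology} on $\mmax$, which is the only topology we use. It is Hausdorff, and each $\V(I)$ is compact, being the spectrum of $D/I$ with its inverse topology (see \cite[Chapter 1]{DST}). As $\V(I)\cup\V(J)=\V(IJ)$, the sets $\V(I)$ are exactly the compact open subsets of $\mmax$.

For a space $X$, we denote by $\K(X)$ the set of its nonempty compact open subsets, and by $\C(X,\Z)$ the group of continuous functions $X\longrightarrow\Z$. We write $\chi_W$ for the characteristic function of a set $W$. A space is \emph{scattered} if each of its nonempty closed subsets has an isolated point.

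\subsection{Ideal functions}
The \emph{ideal function} of $I\in\Inv(D)$ is the map $\nu_I:\mmax\longrightarrow\Z$ given by $\nu_I(M):=v_M(I)$. The assignment $I\mapsto\nu_I$ is an isomorphism of $\Inv(D)$ onto a subgroup $\Gamma$ of $\Z^{\mmax}$. Integral ideals correspond to the set $\Gamma^+$ of nonnegative members of $\Gamma$. For every $M$ there is a $g\in\Gamma^+$ with $g(M)=1$, and a factoring family is the same as a generating family $\{f_M\}_{M\in\mmax}$ of $\Gamma$ such that
\begin{equation}\label{eq:family}
f_M\in\Gamma^+\quad\text{and}\quad f_M(M)=1\quad\text{for every }M\in\mmax.
\end{equation}

Since $\nu_{I+J}=\min(\nu_I,\nu_J)$, the group $\Gamma$ is closed under pointwise minima and maxima. Set $\supp(f):=\{M\mid f(M)\neq0\}$. If $f\in\Gamma$ and $|f|=\nu_I$, then $\supp(f)=\V(I)$ is compact and open. Consequently, for $f,g\in\Gamma$, the set $[f>g]$ of points where $f$ exceeds $g$ is clopen, being the support of $\max(f-g,0)$. The sets $[f\leq g]$ and $[f=g]$ are then clopen too.

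\begin{lemma}\label{lemma:cut}
If $f\in\Gamma^+$ and $U\subseteq\mmax$ is compact and open, then $f\chi_U\in\Gamma^+$.
\end{lemma}
\begin{proof}
Write $U=\supp(g)$ with $g\in\Gamma^+$. The open sets $[f\leq ng]$, for $n\geq1$, form an ascending chain that covers $U$. Hence one of them contains $U$, and for this $n$ we have $f\chi_U=\min(f,ng)$.
\end{proof}

In particular, if $M$ is an isolated point then $\chi_{\{M\}}\in\Gamma^+$, and the corresponding ideal is $M$. Hence the isolated points of $\mmax$ are exactly the finitely generated maximal ideals.

\subsection{Boolean spaces}
A \emph{Boolean space} is a compact Hausdorff space with a basis of clopen sets. We use two known results. The second is needed only for examples.

\begin{teor}[N\"obeling \cite{nobeling}; see also \cite{bergman}]\label{teor:nob}
If $Y$ is a Boolean space, then $\C(Y,\Z)$ is a free abelian group with a basis made of characteristic functions of clopen sets.
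\end{teor}

\begin{teor}[Olberding \cite{olb}]\label{teor:olb}
Every nonempty Boolean space is homeomorphic to the maximal space of an almost Dedekind domain with nonzero Jacobson radical.
\end{teor}

When the Jacobson radical is nonzero, the Zariski and inverse topologies on $\mmax$ coincide, so the last statement is unambiguous.

\section{Uniform layers}\label{sect:layers}
\begin{defin}
Let $X$ be a closed subset of $\mmax$. A nonempty set $Y\subseteq X$ is a \emph{layer} of $X$ if $e|_X=\chi_Y$ for some $e\in\Gamma^+$. A layer $Y$ is \emph{uniform} if all its nonempty open subsets have cardinality $|Y|$.
\end{defin}

The next proposition is a form of \cite[Proposition 4.3 and Theorem 4.5]{bound} for closed subsets. We give a direct version of that argument.

\begin{prop}\label{prop:baire}
Every nonempty closed subset $X$ of $\mmax$ has a layer.
\end{prop}
\begin{proof}
Choose $f\in\Gamma^+$ such that $Z:=X\cap\supp(f)$ is nonempty. Then $Z$ is compact, Hausdorff and open in $X$.

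We first check that $f$ is lower semicontinuous. Suppose $f(M)>n\geq0$, and take $g\in\Gamma^+$ with $g(M)=1$. The set $\supp(g)\cap[f>ng]$ is a neighborhood of $M$, and on it we have $f>ng\geq n$.

Thus the sets $\{M\in Z\mid f(M)\leq n\}$ are closed, and they cover $Z$. By the Baire category theorem, $f$ is bounded on a nonempty open subset $\Omega$ of $Z$. Let $m\geq1$ be its maximum on $\Omega$, attained at $M$, and take $g\in\Gamma^+$ with $g(M)=1$. On $\Omega':=\Omega\cap[f=mg]$ we have $0<mg\leq m$, that is, $g=1$. Since $\Omega'$ is a neighborhood of $M$ in $X$, there is a compact open $U\subseteq\mmax$ with $M\in U\cap X\subseteq\Omega'$. By Lemma \ref{lemma:cut}, $g\chi_U\in\Gamma^+$, and its restriction to $X$ is $\chi_{U\cap X}$.
\end{proof}

\begin{lemma}\label{lemma:layer}
Let $Y$ be a layer of the closed set $X$.
\begin{enumerate}[(a)]
\item\label{layer:cont} $Y$ is a Boolean space, it is open in $X$, and $f|_Y$ is continuous for every $f\in\Gamma$.
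\item\label{layer:lift} If $W\in\K(Y)$ and $N\in\mmax$, there is a $b\in\Gamma^+$ such that $b|_X=\chi_W$ and $b(N)\leq1$.
\item\label{layer:unif} $Y$ contains a uniform layer of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e\in\Gamma^+$ be such that $e|_X=\chi_Y$.

\ref{layer:cont} We have $Y=X\cap\supp(e)$, and the set of points of $Y$ where $f$ takes the value $n$ is $Y\cap[f=ne]$.

\ref{layer:lift} The set $W$ is compact and open in $X$. Covering it by finitely many small compact open sets, we find a compact open $U\subseteq\mmax$ with $U\cap X=W$. If $N\notin X$, we can also require that $N\notin U$. Take $b:=e\chi_U$.

\ref{layer:unif} Choose $W\in\K(Y)$ of least cardinality. It is a layer of $X$ by \ref{layer:lift}. Each nonempty open subset of $W$ contains a member of $\K(Y)$, so $W$ is uniform.
\end{proof}

The following counting lemma is the reason for introducing uniform layers. Its proof includes the classical fact that the weight of a compact Hausdorff space is at most its cardinality.

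\begin{lemma}\label{lemma:label}
If $Y$ is a uniform layer, there is an injective map $\iota:\K(Y)\longrightarrow Y$ such that $\iota(W)\in W$ for every $W$.
\end{lemma}
\begin{proof}
If $Y$ is finite, then it is discrete, and by uniformity it is a single point. Suppose that $\kappa:=|Y|$ is infinite.

For distinct $x,y\in Y$, choose a clopen subset $W_{x,y}$ of $Y$ that contains $x$ but not $y$. Let $W\neq Y$ be clopen and let $x\in W$. By compactness of $Y\setminus W$, some finite intersection of sets $W_{x,y}$ is contained in $W$. By compactness of $W$, it follows that $W$ is a finite union of such intersections. Hence $|\K(Y)|\leq\kappa$.

List $\K(Y)$ without repetitions as $\{W_\xi\}_{\xi<\lambda}$, where $\lambda\leq\kappa$, and define $\iota$ recursively. At stage $\xi$, fewer than $\kappa$ points have been used, while $|W_\xi|=\kappa$. We can therefore let $\iota(W_\xi)$ be an unused point of $W_\xi$.
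\end{proof}

We now define recursively a descending chain of closed subsets of $\mmax$:
\begin{itemize}
\item $X_0:=\mmax$;
\item if $X_\alpha\neq\emptyset$, we choose a uniform layer $Y_\alpha$ of $X_\alpha$ and set $X_{\alpha+1}:=X_\alpha\setminus Y_\alpha$;
\item if $\alpha$ is a limit ordinal, $X_\alpha:=\bigcap_{\beta<\alpha}X_\beta$.
\end{itemize}
By Proposition \ref{prop:baire} and Lemma \ref{lemma:layer}, the construction continues until $X_\mu=\emptyset$ for some ordinal $\mu$. Thus $\mmax$ is the disjoint union of the sets $Y_\alpha$ with $\alpha<\mu$. The maps of Lemma \ref{lemma:label} combine into an injective map
\begin{equation*}
\iota\colon\bigcup_{\alpha<\mu}\K(Y_\alpha)\longrightarrow\mmax\qquad\text{with}\quad\iota(W)\in W.
\end{equation*}
We fix these choices for the rest of the paper. A \emph{lift} of $W\in\K(Y_\alpha)$ is a function $b\in\Gamma^+$ such that $b|_{X_\alpha}=\chi_W$. Lifts exist by Lemma \ref{lemma:layer}\ref{layer:lift}, and every lift of $W$ takes the value $1$ on $W$, in particular at $\iota(W)$.

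If $Z\subseteq\mmax$ is compact and nonempty, the least $\beta$ with $Z\cap X_\beta=\emptyset$ is neither $0$ nor a limit ordinal. Hence there is a largest $\alpha$ such that $Z$ meets $X_\alpha$. We call it the \emph{level} of $Z$. The next proposition is the analogue, for this chain, of the decomposition of $\Inv(D)$ in \cite[Theorem 5.9]{SP}.

\begin{prop}\label{prop:lifts}
For each $\alpha<\mu$, let $\B_\alpha\subseteq\K(Y_\alpha)$, and choose a lift $b_W$ of each $W\in\B_\alpha$. If $\{\chi_W\mid W\in\B_\alpha\}$ generates (respectively, is a basis of) $\C(Y_\alpha,\Z)$ for every $\alpha$, then the functions $b_W$ generate (respectively, are a basis of) $\Gamma$.
\end{prop}
\begin{proof}
Let $f\in\Gamma$ be nonzero, and let $\alpha$ be the level of $\supp(f)$. Then $f$ vanishes on $X_{\alpha+1}$ and is continuous on $Y_\alpha$. Hence it agrees on $X_\alpha$ with an integer combination of the $b_W$, $W\in\B_\alpha$. The difference is either zero or has support of smaller level. By transfinite induction on the level, the $b_W$ generate $\Gamma$.

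Suppose there is a nontrivial linear relation among the $b_W$, and let $\alpha$ be the largest index such that a member of $\B_\alpha$ occurs in it. The lifts of the members of $\B_\beta$, for $\beta<\alpha$, vanish on $Y_\alpha$. Restricting to $Y_\alpha$ therefore gives a nontrivial relation among the $\chi_W$, $W\in\B_\alpha$. This proves the statement about bases.
\end{proof}

\section{Existence of factoring families}\label{sect:exist}
\begin{teor}\label{teor:exist}
Every almost Dedekind domain $D$ has a factoring family.
\end{teor}
\begin{proof}
Choose a lift $b_W$ of every $W\in\bigcup_\alpha\K(Y_\alpha)$. Since $Y_\alpha$ is compact, $\C(Y_\alpha,\Z)$ is generated by the $\chi_W$ with $W\in\K(Y_\alpha)$. By Proposition \ref{prop:lifts}, the $b_W$ generate $\Gamma$.

Let $M\in\mmax$. If $M=\iota(W)$ for some $W$, which is then unique, set $f_M:=b_W$. Otherwise, let $f_M$ be any member of $\Gamma^+$ with $f_M(M)=1$. The family $\{f_M\}$ satisfies \eqref{eq:family} and contains every $b_W$, so it generates $\Gamma$.
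\end{proof}

\begin{cor}
If $D$ is a B\'ezout almost Dedekind domain, there are elements $\pi_M\in D$ with $v_M(\pi_M)=1$, one for each $M\in\mmax$, which together with the units of $D$ generate $K^\times$.
\end{cor}
\begin{proof}
Take generators of the members of a factoring family.
\end{proof}

\begin{oss}
Negative exponents cannot always be avoided. Let $\mmax$ be a convergent sequence with limit $N$ (Theorem \ref{teor:olb}), and suppose that a factoring family needs only nonnegative exponents for integral ideals. Each $M\neq N$ is finitely generated and must be a member of the family, which forces $J_M=M$. Every nonzero finitely generated $I\subseteq N$ then has $J_N$ as a factor, so that $\V(J_N)\subseteq\V(I)$. This is impossible, because $N$ has no smallest neighborhood.
\end{oss}

\begin{quest}
Which almost Dedekind domains have a factoring family that needs only nonnegative exponents for integral ideals?
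\end{quest}

\section{Unique factorization}\label{sect:unique}
By Theorem \ref{teor:nob}, we can fix for each $\alpha<\mu$ a set $\B_\alpha\subseteq\K(Y_\alpha)$ whose characteristic functions are a basis of $\C(Y_\alpha,\Z)$. Set $\B:=\bigcup_\alpha\B_\alpha$. By Proposition \ref{prop:lifts}, every choice of lifts of the members of $\B$ is a basis of $\Gamma$.

\begin{prop}\label{prop:card}
If $\mmax$ is infinite, then $|\Inv(D)|=|\B|=|\K(\mmax)|\leq|\mmax|$.
\end{prop}
\begin{proof}
Choose lifts $b_W$ for $W\in\B$. The space $\mmax$ contains arbitrarily large finite families of disjoint nonempty compact open sets, and functions with these supports are linearly independent. Hence $\B$ is infinite and $|\Gamma|=|\B|$.

Every member of $\K(\mmax)$ is the support of a member of $\Gamma$, so $|\K(\mmax)|\leq|\Gamma|$. Conversely, $W\in\B$ can be recovered from $\supp(b_W)$: if $\alpha$ is the level of this set, then $W=\supp(b_W)\cap X_\alpha$. Thus $|\B|\leq|\K(\mmax)|$. Finally, $|\B|\leq|\mmax|$ because $\iota$ is injective.
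\end{proof}

We use the Cantor--Bernstein theorem in the form given by its usual proof \cite{banach}: if $i:B\longrightarrow A$ and $j:A\longrightarrow B$ are injective, there is a bijection $\phi:A\longrightarrow B$ such that each $a\in A$ satisfies $\phi(a)=j(a)$ or $i(\phi(a))=a$.

\begin{teor}\label{teor:unique}
For an almost Dedekind domain $D$, the following are equivalent:
\begin{enumerate}[(i)]
\item\label{u:basis} $D$ has a factoring basis;
\item\label{u:set} $D$ has a factoring set;
\item\label{u:card} $|\mmax|\leq|\Inv(D)|$;
\item\label{u:top} $|\mmax|\leq|\K(\mmax)|$.
\end{enumerate}
\end{teor}
\begin{proof}
If $\mmax$ is finite, then $D$ is a principal ideal domain and all four conditions hold. Suppose that $\mmax$ is infinite. The implications \ref{u:basis} $\Longrightarrow$ \ref{u:set} $\Longrightarrow$ \ref{u:card} are immediate, and \ref{u:card} $\iff$ \ref{u:top} follows from Proposition \ref{prop:card}.

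\ref{u:card} $\Longrightarrow$ \ref{u:basis} By Proposition \ref{prop:card}, $\B$ and $\mmax$ have the same infinite cardinality $\kappa$. Hence there is a map $\sigma:\B\longrightarrow\mmax$ all of whose fibers have cardinality $\kappa$. Using Lemma \ref{lemma:layer}\ref{layer:lift}, choose for each $W\in\B$ a lift $b_W$ such that
\begin{equation}\label{eq:small}
b_W(\sigma(W))\in\{0,1\}.
\end{equation}
These lifts are a basis of $\Gamma$. Fix a well-ordering $\prec$ of $\B$ whose order type is the initial ordinal $\kappa$; it need not be related to the levels. Let $\Gamma_{\prec W}$ be the subgroup generated by the $b_{W'}$ with $W'\prec W$.

For each $M\in\mmax$, choose $g_M\in\Gamma^+$ with $g_M(M)=1$. Only finitely many basis elements occur in $g_M$. Their indices lie in a proper initial segment of $\B$, which has cardinality less than $\kappa$. Since $|\sigma^{-1}(M)|=\kappa$, we can choose $j(M)\in\B$ such that
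\begin{equation}\label{eq:late}
\sigma(j(M))=M\qquad\text{and}\qquad g_M\in\Gamma_{\prec j(M)}.
\end{equation}
The map $j:\mmax\longrightarrow\B$ is injective, and so is $\iota:\B\longrightarrow\mmax$. Hence there is a bijection $\phi:\mmax\longrightarrow\B$ such that each $M$ satisfies $\phi(M)=j(M)$ or $\iota(\phi(M))=M$.

Let $M\in\mmax$ and $W:=\phi(M)$. If $b_W(M)=1$, set $f_M:=b_W$. If not, then $\iota(W)\neq M$, and so $W=j(M)$. In this case \eqref{eq:small} and \eqref{eq:late} give $b_W(M)=0$ and $g_M\in\Gamma_{\prec W}$, and we set $f_M:=b_W+g_M$. In both cases \eqref{eq:family} holds, and
\begin{equation*}
f_M\in b_{\phi(M)}+\Gamma_{\prec\phi(M)}.
\end{equation*}
As $\phi$ is surjective, induction along $\prec$ shows that every $b_W$ lies in the group generated by the $f_M$. As $\phi$ is injective, the $f_M$ are linearly independent: in a finite combination with nonzero coefficients, the basis element with the largest index $\phi(M)$ cannot cancel. Thus $\{f_M\}$ corresponds to a factoring basis.
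\end{proof}

In particular, the existence of a factoring basis depends only on the topological space $\mmax$.

\begin{ex}\label{ex:arrow}
By Theorem \ref{teor:olb}, both spaces below are maximal spaces of almost Dedekind domains. Neither has isolated points, so these domains have no finitely generated maximal ideals.

If $\mmax$ is the Cantor set, then $\K(\mmax)$ is countable and $\mmax$ is not. Hence $D$ has a factoring family but no factoring set, although $\Inv(D)$ is free.

Now let $\mmax$ be the double arrow space $((0,1]\times\{0\})\cup([0,1)\times\{1\})$, with the topology of the lexicographic order. It has $2^{\aleph_0}$ points, and the sets $U_t:=\{x\mid x\leq(t,0)\}$, for $0<t<1$, are distinct and clopen. Hence $D$ has a factoring basis, although none of its maximal ideals has a sharp degree.
\end{ex}

\section{Overrings and scatteredness}\label{sect:over}
Let $T\neq K$ be an overring of $D$. The set $\mmax(T)$ is closed. Indeed, if $MT=T$, then $IT=T$ for some nonzero finitely generated $I\subseteq M$, and $\V(I)$ is a neighborhood of $M$ that misses $\mmax(T)$. By Section \ref{sect:domains}, the ideal functions of $T$ are the restrictions to $\mmax(T)$ of the members of $\Gamma$.

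\begin{defin}
The \emph{extension} to $T$ of a factoring family $\{J_M\}_{M\in\mmax}$ is the family $\{J_MT\}_{M\in\mmax(T)}$.
\end{defin}

For the maximal ideals of a Dedekind domain, every such extension is a factoring basis. We determine when this behavior is possible in general. The first implication below is a transfinite version of the triangular construction in \cite{LL}. For the converse we need an elementary lemma, whose proof is a variant of the usual arguments on right-separated spaces.

\begin{lemma}\label{lemma:order}
Let $Y$ be a nonempty Boolean space with a total order such that $\{y\in Y\mid y\leq x\}$ is open for every $x\in Y$. Then $Y$ has an isolated point.
\end{lemma}
\begin{proof}
Every nonempty closed set $Z$ has a maximum, since it is covered by finitely many of the sets $\{y\mid y\leq x\}$ with $x\in Z$.

Suppose that $Y$ has no isolated points, and set $Z_0:=Y$. Given a nonempty clopen set $Z_n$, with maximum $x_n$, choose a nonempty clopen set $Z_{n+1}\subseteq Z_n\setminus\{x_n\}$. The intersection $Z$ of the $Z_n$ is closed and nonempty, and its maximum $x$ satisfies $x<x_n$ for every $n$. The open set $\{y\mid y\leq x\}$ contains $Z$, so by compactness it contains some $Z_n$. This gives $x_n\leq x$, a contradiction.
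\end{proof}

\begin{teor}\label{teor:over}
For an almost Dedekind domain $D$, the following are equivalent:
\begin{enumerate}[(i)]
\item\label{o:scat} $\mmax$ is scattered;
\item\label{o:all} $D$ has a factoring family whose extension to every overring $T\neq K$ is a factoring basis;
\item\label{o:semi} $D$ has a factoring family whose extension to every semilocal overring $T\neq K$ is a factoring family.
\end{enumerate}
\end{teor}
\begin{proof}
\ref{o:scat} $\Longrightarrow$ \ref{o:all} Each $Y_\alpha$ is uniform and has an isolated point, so it consists of a single point $M_\alpha$. Let $f_{M_\alpha}$ be a lift of $Y_\alpha$. It takes the value $1$ at $M_\alpha$ and vanishes at $M_\beta$ for $\beta>\alpha$.

Let $T\neq K$ be an overring, possibly $D$ itself, and let $X:=\mmax(T)$. Suppose that $f\in\Gamma$ is not identically zero on $X$, and let $\alpha$ be the level of the compact set $X\cap\supp(f)$. Then $M_\alpha\in X$, and $f-f(M_\alpha)f_{M_\alpha}$ vanishes on $X\cap X_\alpha$. By induction on the level, the functions $f_M|_X$ with $M\in X$ generate all the ideal functions of $T$. They are also independent, as one sees by evaluating a combination at the point $M_\alpha$ of largest index occurring in it.

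\ref{o:all} $\Longrightarrow$ \ref{o:semi} is clear.

\ref{o:semi} $\Longrightarrow$ \ref{o:scat} Let $\{f_M\}$ be the ideal functions of a family as in \ref{o:semi}. For every finite nonempty $S\subseteq\mmax$, the functions $f_M|_S$ with $M\in S$ generate $\Inv(T_S)\simeq\Z^S$. Hence the matrix $(f_M(N))_{M,N\in S}$ is invertible over $\Z$, and so also modulo $2$.

Write $M\to N$ if $M\neq N$ and $f_M(N)$ is odd. We claim that this directed graph has no directed cycles. Otherwise, let $S$ be the set of vertices of a shortest one. The only arrows between points of $S$ are those of the cycle, since any other would produce a shorter cycle. Thus every row of the matrix of $S$ has exactly two odd entries, one of them on the diagonal. Modulo $2$, the matrix then annihilates the vector $(1,\ldots,1)$, which contradicts its invertibility.

It follows that there is a total order on $\mmax$ such that $M\to N$ implies $N<M$. Let $X$ be a nonempty closed set, and let $Y$ be a layer of $X$ (Proposition \ref{prop:baire}). For $M\in Y$, the function $f_M$ is continuous on $Y$. Hence $\{N\in Y\mid f_M(N)\text{ is odd}\}$ is a neighborhood of $M$ in $Y$, and all its points satisfy $N\leq M$. Therefore every initial segment of $Y$ is open in $Y$. By Lemma \ref{lemma:order}, $Y$ has an isolated point. Since $Y$ is open in $X$, this point is isolated in $X$.
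\end{proof}

For small domains, the conditions of Theorems \ref{teor:unique} and \ref{teor:over} coincide.

\begin{cor}\label{cor:small}
Suppose that $|D|<2^{\aleph_0}$. Then $D$ has a factoring set if and only if $\mmax$ is scattered.
\end{cor}
\begin{proof}
If $\mmax$ is scattered, apply Theorem \ref{teor:over} with $T=D$. Otherwise, $\mmax$ contains a nonempty Boolean space without isolated points. Splitting this space repeatedly into two nonempty clopen parts, and using compactness, we get $|\mmax|\geq2^{\aleph_0}$. On the other hand, $|\Inv(D)|\leq|D|$ because invertible ideals are finitely generated. Thus there is no factoring set.
\end{proof}

\begin{cor}
Let $L$ be a Galois extension of $\Q$, possibly infinite, whose ring of integers $D$ is almost Dedekind. Then $D$ has a factoring family, and it has a factoring set if and only if it is a Dedekind domain.
\end{cor}
\begin{proof}
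The first claim is Theorem \ref{teor:exist}, and the maximal ideals of a Dedekind domain are a factoring set. Conversely, suppose that $D$ has a factoring set. As $D$ is countable, $\mmax$ is scattered by Corollary \ref{cor:small}. For each prime number $p$, the clopen set $\V(pD)$ thus has an isolated point. The Galois group acts transitively on this set by homeomorphisms, so all its points are isolated. Hence every maximal ideal is finitely generated, and $D$ is Noetherian by Cohen's theorem.
\end{proof}

This applies to Nakano's non-Noetherian almost Dedekind domain \cite{nakano}, the ring of integers of the field generated by all roots of unity of prime order: it has a factoring family but no factoring set.

Finally, in Theorem \ref{teor:over} it is essential that a single family serves all overrings.

\begin{ex}
Let $\mmax$ be the double arrow space of Example \ref{ex:arrow}. It is not scattered, yet every overring $T\neq K$ has a factoring basis.

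By Theorem \ref{teor:unique}, it is enough to show that $|X|\leq|\Inv(T)|$, where $X:=\mmax(T)$. This is clear if $X$ is countable. Otherwise, the projection of $X$ to $[0,1]$ is an uncountable closed set. It has $2^{\aleph_0}$ points, and all but countably many of them are limit points from both sides. For such a point $t$, both $(t,0)$ and $(t,1)$ belong to the closed set $X$. The corresponding sets $U_t\cap X$ are therefore distinct, and each is the support of an ideal function of $T$. Hence $|\Inv(T)|\geq2^{\aleph_0}=|X|$.
\end{ex}

\begin{thebibliography}{99}
\bibitem{banach} S. Banach, Un th\'eor\`eme sur les transformations biunivoques, \emph{Fund. Math.} 6 (1924), 236--239.
\bibitem{bergman} G. M. Bergman, Boolean rings of projection maps, \emph{J. London Math. Soc. (2)} 4 (1972), 593--598.
\bibitem{DST} M. Dickmann, N. Schwartz and M. Tressl, \emph{Spectral Spaces}, Cambridge University Press, 2019.
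\bibitem{FHL} M. Fontana, E. Houston and T. Lucas, \emph{Factoring Ideals in Integral Domains}, Lecture Notes of the Unione Matematica Italiana 14, Springer, 2013.
\bibitem{gilmer} R. Gilmer, \emph{Multiplicative Ideal Theory}, Marcel Dekker, 1972.
\bibitem{HOR} O. A. Heubo-Kwegna, B. Olberding and A. Reinhart, Group-theoretic and topological invariants of completely integrally closed Pr\"ufer domains, \emph{J. Pure Appl. Algebra} 220 (2016), 3927--3947.
\bibitem{LL} K. A. Loper and T. G. Lucas, Factoring ideals in almost Dedekind domains, \emph{J. Reine Angew. Math.} 565 (2003), 61--78.
\bibitem{nakano} N. Nakano, Idealtheorie in einem speziellen unendlichen algebraischen Zahlk\"orper, \emph{J. Sci. Hiroshima Univ. Ser. A} 16 (1953), 425--439.
\bibitem{nobeling} G. N\"obeling, Verallgemeinerung eines Satzes von Herrn E. Specker, \emph{Invent. Math.} 6 (1968), 41--55.
\bibitem{olb} B. Olberding, Factorization into radical ideals, in \emph{Arithmetical Properties of Commutative Rings and Monoids}, Lect. Notes Pure Appl. Math. 241, Chapman \& Hall/CRC, 2005, 363--377.
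\bibitem{derived} D. Spirito, The derived sequence of a pre-Jaffard family, \emph{Mediterr. J. Math.} 19 (2022).
\bibitem{SP} D. Spirito, Almost Dedekind domains without radical factorization, \emph{Forum Math.} 35 (2023).
\bibitem{bound} D. Spirito, Boundness in almost Dedekind domains, arXiv preprint, January 2023.
\bibitem{higher} D. Spirito, Radical factorization in higher dimension, arXiv:2409.10219.
\bibitem{onedim} D. Spirito, Groups of invertible ideals of one-dimensional Pr\"ufer domains as groups of integer-valued functions, arXiv:2603.16322.
\end{thebibliography}

\end{document}
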